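\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Approximate Noether Symmetries of Every Order\\ for Time-Conformal Static Spacetimes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate Noether symmetries of the geodesic Lagrangian of $e^{\epsilon f(t)}g$ are classified for every static metric $g$ of dimension at least three, every function $f$ and every order in $\epsilon$. Ali and Feroze considered plane symmetric metrics at first order; here no spatial symmetry is assumed. A symmetry of $g$ which survives to third order is shown to continue to an exact symmetry of the perturbed Lagrangian, and the order three cannot be lowered. The spacetimes in which a Killing or homothetic vector survives only after a correction are found in closed form, together with the admissible factors $f$. For plane symmetry this completes and corrects the earlier list. In particular, there are new spacetimes with an approximate energy integral under an oscillating factor, and Minkowski spacetime does have nontrivial approximate Noether symmetries.
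\end{abstract}

\section{Introduction}
A freely falling particle in a static spacetime has a conserved energy. This conservation law is generally lost once the metric depends on time. When the dependence is weak, one may look for a corrected energy which is conserved up to a small error. Hussain, Mahomed and Qadir \cite{HMQ} proposed to study the energy of wave-like spacetimes by means of approximate symmetries, in the sense of Baikov, Gazizov and Ibragimov \cite{BGI}.

Ali and Feroze \cite{AF} multiplied the plane symmetric static metric
\begin{equation}\label{plane}
g=e^{\nu(x)}dt^2-dx^2-e^{\mu(x)}(dy^2+dz^2)
\end{equation}
by $e^{\epsilon f(t)}$ and worked to first order in $\epsilon$. They listed cases with five, six, eight and nine Noether symmetries, all with $f$ linear, and concluded that flat spacetime has no approximate Noether symmetry. The method was later applied to further plane symmetric \cite{MPLA}, cylindrically symmetric \cite{AFcyl} and spherically symmetric \cite{sph} metrics, and to the Schwarzschild black hole \cite{JASA}. Tsamparlis and Paliathanasis \cite{TP} expressed the exact Noether symmetries of geodesics through homothetic vectors. Geometric forms of the approximate symmetry conditions are due to Camci \cite{Camci} and, at any order, to Paliathanasis and Jamal \cite{PJ}. For recent work on higher order approximate symmetries see \cite{Shev}. To our knowledge, the conditions have not been solved for general static metrics, nor to all orders for the metrics (\ref{plane}).

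We solve them for the general static spacetime
\begin{equation}\label{static}
M=I\times N,\qquad g=e^{u}(dt^2-\gamma).
\end{equation}
Here $I$ is an open interval, $(N,\gamma)$ is a connected, simply connected Riemannian manifold of dimension $m\ge2$, and $u$ is a function on $N$. Every static spacetime of dimension at least three has this form locally. The perturbed metric and its Lagrangian are
\begin{equation}\label{lag}
g_\epsilon=e^{\epsilon f(t)}g,\qquad L=g_\epsilon(\dot x,\dot x),
\end{equation}
where $f$ is not constant. All objects are smooth. A dot denotes $d/ds$, a prime denotes $\partial/\partial t$, and $p=f'$. The symbols $\nabla$, $\Hess$, $\ip{\ }{\ }$ and $\flat$ refer to $\gamma$.

Sections 2 and 3 set up the governing equations. The classification is Theorem \ref{main} in Section 4, and Section 5 works it out for plane symmetry.

\section{Approximate Noether symmetry of arbitrary order}
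An operator $\mathbf X=\xi\partial_s+\eta=\sum_{j=0}^k\epsilon^j\mathbf X_j$, with coefficients depending on $s$ and on the point of $M$, is an \emph{approximate Noether symmetry of order $k$} if
\begin{equation}\label{noether}
\mathbf X^{[1]}L+(D_s\xi)L=D_sA+O(\epsilon^{k+1})
\end{equation}
for some gauge function $A=\sum\epsilon^jA_j$ of the same variables. Here $\mathbf X^{[1]}$ is the first prolongation and $D_s$ is the total derivative. The first integral
\begin{equation}\label{integral}
\Phi=2g_\epsilon(\eta,\dot x)-\xi L-A
\end{equation}
then satisfies $D_s\Phi=O(\epsilon^{k+1})$ on the geodesics of $g_\epsilon$.

We say that $\mathbf X_0$ \emph{survives to order $k$} if it is the leading term of such an operator. These leading terms form a vector space $\mathcal N_k$, of dimension $d_k$. Thus $\mathcal N_0\supseteq\mathcal N_1\supseteq\cdots$, and $\mathcal N_0$ is the Noether algebra of $g$. The symmetries of order $k$ with $\mathbf X_0=0$ are $\epsilon$ times those of order $k-1$. Hence the space of all symmetries of order $k$ has dimension $d_0+\dots+d_k$, and the problem is to find the $\mathcal N_k$.

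The following reduction is essentially that of \cite{TP,PJ}.

\begin{lemma}\label{red}
The solutions of (\ref{noether}) are the operators
\begin{equation}\label{form}
\mathbf X=\left(c_*+cs+\tfrac12\tilde cs^2\right)\partial_s+Y+sZ,
\end{equation}
where the constants $c_*,c,\tilde c$ and the vector fields $Y,Z$ on $M$ are polynomials in $\epsilon$ and, modulo $\epsilon^{k+1}$,
\begin{equation}\label{YZ}
\mathcal L_Yg_\epsilon=cg_\epsilon,\qquad \mathcal L_Zg_\epsilon=\tilde cg_\epsilon,\qquad d\big(g_\epsilon(Z,\cdot)\big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
The left side of (\ref{noether}) is $(\mathcal L_\eta g_\epsilon)(\dot x,\dot x)+2g_\epsilon(\eta_{,s},\dot x)-(D_s\xi)L$. The terms of degree $3,2,1,0$ in the velocities give $\xi=\xi(s)$, $\mathcal L_\eta g_\epsilon=\xi_{,s}g_\epsilon$, $2g_\epsilon(\eta_{,s},\cdot)=dA$ and $A_{,s}=0$. The last two imply $\eta_{,ss}=0$, and then $\xi_{,sss}=0$. Conversely, (\ref{YZ}) provides $A$ because $M$ is simply connected.
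\end{proof}

Let $H_k$ and $G_k$ be the spaces of leading terms of the solutions $Y$ and $Z$ of (\ref{YZ}). Then
\begin{equation}\label{split}
\mathcal N_k\cong\R\partial_s\oplus H_k\oplus G_k,\qquad G_k\subseteq H_k .
\end{equation}
The space $H_0$ consists of the homothetic vectors of $g$, Killing vectors included, and $G_0$ of those which are gradients.

\section{System of governing partial differential equations}
Write a vector field on $M$ as $Y=a\partial_t+W$, with $W$ tangent to $N$. It is a conformal Killing vector, $\mathcal L_Yg=\sigma(Y)g$, if and only if
\begin{equation}\label{ckv}
W'=\nabla a,\qquad \mathcal L_W\gamma=2a'\gamma,\qquad\text{and then}\qquad \sigma(Y)=2a'+W(u).
\end{equation}
Since $\mathcal L_Yg_\epsilon=e^{\epsilon f}(\mathcal L_Yg+\epsilon pa\,g)$, the first equation of (\ref{YZ}) says that the coefficients $Y_j=a_j\partial_t+W_j$ of $Y$ are conformal Killing vectors of $g$ with
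\begin{equation}\label{H}
\sigma(Y_j)+p\,a_{j-1}=c_j=\text{constant},\qquad j=0,\dots,k,
\end{equation}
where $Y_{-1}=0$. The coefficients of $Z$ satisfy the same system. In addition the form $e^{u+\epsilon f}(a\,dt-W^\flat)$ must be closed, which by (\ref{ckv}) means
\begin{equation}\label{G}
2\nabla a_j+a_j\nabla u+pW_{j-1}=0,\qquad dW_j^\flat+du\wedge W_j^\flat=0,\qquad j=0,\dots,k,
\end{equation}
with $d$ taken on $N$.

Let $S$ be the space of functions spanned by $1$ and by all the factors $\sigma(Y)$. A solution $Y_0,\dots,Y_{j-1}$ of (\ref{H}) can be continued one step exactly when $pa_{j-1}\in S$. The rest of this section describes $S$.

\subsection{Conformal Killing vectors}
A function $\varphi$ on $N$ is \emph{concircular} if $\Hess\varphi=\psi_\varphi\gamma$ for some function $\psi_\varphi$. Let $\C$ be the space of concircular $\varphi$ for which $\psi_\varphi$ is also concircular. Such functions are classical \cite{Brink,Tash}, and their role in the conformal algebra of a product spacetime is known \cite{TNA,CKT}. We include a proof of the fact that we need.

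\begin{lemma}\label{kappa}
There is one constant $\kappa$ such that every $\varphi\in\C$ satisfies
\begin{equation}\label{psi}
\psi_\varphi=\kappa\varphi+b_\varphi,\qquad |\nabla\varphi|^2=\kappa\varphi^2+2b_\varphi\varphi+\text{constant},
\end{equation}
with $b_\varphi$ constant. If $\varphi$ is not constant, then $\nabla\varphi\ne0$ on a dense set.
\end{lemma}
\begin{proof}
For concircular $\varphi$, with $\psi=\psi_\varphi$, the curvature of $\gamma$ satisfies
\begin{equation}\label{curv}
\mathcal R(V_1,V_2)\nabla\varphi=V_1(\psi)V_2-V_2(\psi)V_1 .
\end{equation}
Thus $(m-1)d\psi=-\mathrm{Ric}(\nabla\varphi,\cdot)$, and $(\nabla\varphi,\psi)$ obeys a linear differential equation along every curve. So $\nabla\varphi$ vanishes identically if it vanishes on an open set.

Let $\varphi\in\C$ be nonconstant. Pairing (\ref{curv}) with $\nabla\varphi$ gives $d\psi\wedge d\varphi=0$. On a ball where $d\varphi\neq0$ we therefore have $d\psi=\kappa\,d\varphi$ for some function $\kappa$. The tensor $\Hess\psi=d\kappa\otimes d\varphi+\kappa\psi\gamma$ is a multiple of $\gamma$ and $m\geq 2$, so $\kappa$ is constant. The concircular function $\psi-\kappa\varphi$ is constant on the ball, hence on $N$. The second formula in (\ref{psi}) follows from $d|\nabla\varphi|^2=2\psi\,d\varphi$.

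By (\ref{curv}), every plane containing $\nabla\varphi\ne0$ has sectional curvature $-\kappa$. Two gradients at a point lie in a common plane, so $\kappa$ does not depend on $\varphi$. If $\C$ contains only constants we put $\kappa=0$.
\end{proof}

The classification is controlled by the linear operator
\begin{equation}\label{Lambda}
\Lambda:\C\to C^\infty(N),\qquad \Lambda\varphi=2\psi_\varphi+\ip{\nabla u}{\nabla\varphi}.
\end{equation}
Note that $\Lambda\varphi$ depends only on $\nabla\varphi$. For a conformal Killing vector, (\ref{ckv}) gives $\Hess a=a''\gamma$. Hence $a$ and its $t$-derivatives belong to $\C$ at each $t$, and
\begin{equation}\label{sigma}
\psi_a=a'',\qquad \nabla a''=\kappa\nabla a,\qquad \sigma(Y)'=\Lambda a .
\end{equation}
Consequently
\begin{equation}\label{S1}
F\in S\quad\Longrightarrow\quad F'''=\kappa F'\ \text{ and }\ F'(t,\cdot)\in\Lambda\C\ \text{ for each }t.
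\end{equation}
If $Y$ is homothetic and $U$ is conformal, then $\sigma([Y,U])=Y(\sigma(U))$. Thus
\begin{equation}\label{S2}
Y(S)\subseteq S\qquad\text{for }Y\in H_0 .
\end{equation}
Finally, for $\varphi\in\C$ and a solution $\tau(t)$ of $\tau''=\kappa\tau$, substitution in (\ref{ckv}) shows that
\begin{equation}\label{Yphi}
Y_{\varphi,\tau}=\Big(\tau'\varphi+b_\varphi\int_0^t\tau\Big)\partial_t+\tau\nabla\varphi
\quad\text{is conformal, with}\quad \sigma(Y_{\varphi,\tau})=\tau\,\Lambda\varphi .
\end{equation}

\subsection{Exceptional spacetimes}
Call the spacetime (\ref{static}) \emph{exceptional} if $\Lambda\chi=1$ for some $\chi\in\C$. By (\ref{sigma}) and (\ref{Yphi}), this holds exactly when some conformal Killing vector has a factor which is a nonconstant function of $t$ alone.

\begin{lemma}\label{key}
For all $\varphi,\theta\in\C$,
\begin{equation}\label{sym}
\ip{\nabla\varphi}{\nabla\Lambda\theta}+\psi_\varphi\Lambda\theta=\ip{\nabla\theta}{\nabla\Lambda\varphi}+\psi_\theta\Lambda\varphi .
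\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\ker\Lambda\cap\Lambda\C$ contains only constants.
\item[(b)] In an exceptional spacetime, $\psi_w=0$ for all $w\in\ker\Lambda$, that is, $\nabla w$ is parallel.
\item[(c)] Let $\kappa=0$ and let $Y=a\partial_t+W$ be conformal. Then $\nabla a'$ is parallel and $a$ is a polynomial in $t$ of degree at most two. If the spacetime is exceptional and $\sigma(Y)$ depends only on $t$, then $\nabla a'=0$ and $\sigma(Y)''=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (\ref{sym}) equals
\[
2\kappa\ip{\nabla\varphi}{\nabla\theta}+\Hess u(\nabla\varphi,\nabla\theta)+\psi_\theta\ip{\nabla u}{\nabla\varphi}+\psi_\varphi\ip{\nabla u}{\nabla\theta}+2\psi_\varphi\psi_\theta,
\]
which is symmetric in $\varphi$ and $\theta$.

(a) If $\varphi=\Lambda\theta$ and $\Lambda\varphi=0$, then (\ref{sym}) reads $|\nabla\varphi|^2+\psi_\varphi\varphi=0$. By (\ref{psi}), $2\kappa\varphi^2+3b_\varphi\varphi$ is constant. For nonconstant $\varphi$ this forces $\kappa=b_\varphi=0$, and then $|\nabla\varphi|^2=0$, a contradiction.

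(b) Take $\varphi=w$ and $\theta=\chi$ in (\ref{sym}).

(c) Fix $t$ and put $Q=\nabla a'$. Then $\nabla_VQ=a'''V$, and $a'''$ is constant on $N$ by (\ref{sigma}). So $\mathcal R(\cdot,\cdot)Q=0$, and hence $\mathcal R(Q,\cdot)=0$. From $\mathcal L_W\gamma=2a'\gamma$ we have
\[
(\mathcal L_W\nabla)(V_1,V_2)=\ip{V_1}{Q}V_2+\ip{V_2}{Q}V_1-\ip{V_1}{V_2}Q .
\]
For $V_2=Q$ this becomes $\nabla_{V_1}[Q,W]=|Q|^2V_1$. Thus $[Q,W]=\nabla\theta$, with $\theta$ concircular and $\psi_\theta=|Q|^2$. Apply (\ref{curv}) to $\theta$, with $V_1=Q$ and $0\ne V_2\perp Q$. It gives $0=Q(|Q|^2)=2a'''|Q|^2$. So $a'''=0$, $Q$ is parallel and $\theta\in\C$. Since $Q(u)=\Lambda a'=\sigma(Y)''$,
\[
Q(\sigma(Y))=2|Q|^2+[Q,W](u)+W(Q(u))=\Lambda\theta+W(\sigma(Y)'').
\]
If $\sigma(Y)$ depends only on $t$, then $\Lambda\theta=0$. In an exceptional spacetime (b) now gives $Q=0$, and therefore $\sigma(Y)''=0$.
\end{proof}

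By (b), the function $\psi_\chi$ is the same for all solutions of $\Lambda\chi=1$. The exceptional spacetimes thus fall into three disjoint types:
\[
\text{I: }\ \kappa=0,\ b_\chi=0;\qquad\quad \text{II: }\ \kappa=0,\ b_\chi\ne0;\qquad\quad \text{III: }\ \kappa\ne0 .
\]
Type I means that $P(u)=1$ for some parallel field $P$ on $N$. We say that a spacetime of type I is of type I$^+$ if $\chi$ can be chosen in $\C\cap\Lambda\C$.

\begin{proposition}\label{normal}
Near each point of a dense open set, an exceptional metric has the form
\begin{equation}\label{nf}
g=\exp\Big(v+\int\frac{d\rho}{h}\Big)\left[\frac{dt^2-d\rho^2}{h(\rho)^2}-\bar\gamma\right],\qquad h_{\rho\rho}=\kappa h,
\end{equation}
where $\bar\gamma$ is a Riemannian metric and $v$ is a function on an $(m-1)$-manifold. Every such metric is exceptional. It has type I if $h$ is constant, type II if $h$ is linear and nonconstant, and type III otherwise.
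\end{proposition}
\begin{proof}
We use the following classical fact \cite{Brink,Tash}. Near a point where $d\chi\ne0$, a function $\chi$ is concircular if and only if there are coordinates with $\gamma=d\rho^2+h(\rho)^2\bar\gamma$ and $d\chi=h\,d\rho$, and then $\psi_\chi=h_\rho$. The condition $\chi\in\C$ becomes $h_{\rho\rho}=\kappa h$. The condition $\Lambda\chi=1$ becomes $2h_\rho+hu_\rho=1$, whose general solution is $u=v+\int d\rho/h-\ln h^2$.
\end{proof}

\begin{lemma}\label{hom}
Let the spacetime be exceptional, and let $S_t$ be the space of functions of $t$ alone in $S$. Then $S_t$ and the time components $a$ of the homothetic vectors are exactly the following.
\begin{center}
\begin{tabular}{lll}
Type I: & $S_t=\operatorname{span}\{1,t\}$, & $a=w$, \ $w\in\ker\Lambda$.\\
Type II: & $S_t=\operatorname{span}\{1,t\}$, & $a=\beta t+w$, \ $\beta\in\R$, $w\in\ker\Lambda$.\\
Type III: & $S_t=\{F(t):F'''=\kappa F'\}$, & $a$ constant.
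\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
The fields $Y_{\chi,\tau}$ produce the listed functions. There are no others, by (\ref{S1}) and Lemma \ref{key}(c).

Let $Y=a\partial_t+W$ be homothetic. Then $\Lambda a=0$, so $a''=\psi_a=0$ by Lemma \ref{key}(b). In type III, (\ref{sigma}) gives $\nabla a=0$, so $a=\alpha+\beta t$. For $\tau''=\kappa\tau$, the function $F=a\tau'$ lies in $S$ by (\ref{S2}). Since $F'''-\kappa F'=2\beta\kappa\tau'$, we get $\beta=0$.

In types I and II, Lemma \ref{key}(c) gives $a=\beta t+w$ with $w\in\ker\Lambda$. Each $w$ occurs, for the Killing vector $Y_{w,t}=w\partial_t+t\nabla w$. In type II, $a=t$ occurs for the homothetic vector
\begin{equation}\label{D}
D=b_\chi^{-1}Y_{\chi,1}=t\partial_t+b_\chi^{-1}\nabla\chi .
\end{equation}
In type I, subtract an element of $\ker\Lambda$ from $\chi$ so that the parallel field $P=\nabla\chi$ is orthogonal to the gradients of all elements of $\ker\Lambda$. At fixed $t$, the field $W$ is a homothety of $\gamma$, so $[P,W]=\nabla_PW$ is parallel. It annihilates $u$, because $P(u)$ and $W(u)$ are constant. Hence it is the gradient of an element of $\ker\Lambda$, and $0=\ip{\nabla_PW}{P}=\beta|P|^2$. So $\beta=0$.
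\end{proof}

\section{Approximate Noether symmetries from the Lagrangian of static spacetimes}
Put
\[
H_*=\{Y\in H_0:\ Y(f)\text{ is constant}\}.
\]
These vectors need no correction: $Y+(\sigma(Y)+\epsilon Y(f))s\partial_s$ is an exact Noether symmetry of $L$. Below, ``linear'' and ``quadratic'' refer to polynomials of degree exactly one and two, and additive constants in $f$ are ignored.

\begin{theorem}\label{main}
Let $g$ be any static metric (\ref{static}) and let $f(t)$ be any nonconstant function.
\begin{enumerate}
\item[(a)] $H_k=H_*$ for all $k\geq1$, except in the six cases of Table \ref{T1}.
\item[(b)] $G_k=0$ for all $k\ge1$, unless $f$ is linear and $\nabla u$ is parallel. In that case, if $\nabla u\ne0$, then $G_k=\R\nabla u$ for all $k\geq 1$. If $\nabla u=0$, then $G_1=G_0$ and $G_k=\R\partial_t$ for all $k\ge2$.
\item[(c)] Every symmetry which survives to order three is the leading term of an exact Noether symmetry of $L$ that is polynomial in $\epsilon$ of degree at most two. In particular $\mathcal N_k=\mathcal N_3$ for $k\ge3$. Moreover, $\mathcal N_2\neq\mathcal N_3$ exactly when $g$ has type I$^+$ and $f$ is quadratic.
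\end{enumerate}
\end{theorem}

\begin{table}[H]
\centering\small
\caption{All cases in which $H_1\neq H_*$}\label{T1}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|l|l|}
\hline
Case&Type&$f$&$H_1$&$H_2$&$H_k$, $k\ge3$\\ \hline
1&I&linear&$H_0$&$H_0$&$H_0$\\ \hline
2&II&linear&$H_0$&$H_*$&$H_*$\\ \hline
3&I$^+$&quadratic&$H_*\oplus\R\partial_t$&$H_*\oplus\R\partial_t$&$H_*$\\ \hline
4&II, or I but not I$^+$&quadratic&$H_*\oplus\R\partial_t$&$H_*$&$H_*$\\ \hline
5&II&$q_1t+q_2\ln|t-t_0|$&$H_*\oplus\R(D-t_0\partial_t)$&$H_*$&$H_*$\\ \hline
6&III&$f''''=\kappa f''$, $f''\not\equiv0$&$H_*\oplus\R\partial_t=H_0$&$H_*$&$H_*$\\ \hline
\end{tabular}

\smallskip
In case 5, $q_1q_2\neq0$. In case 1, $H_0=H_*$ if $\ker\Lambda$ contains only constants.
\end{table}

Type I$^+$ does occur, as Section \ref{nine} shows. The proof of the theorem occupies the next four subsections.

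\subsection{Spacetimes which are not exceptional}
Let $Y=a\partial_t+W\in H_1$, so that $F=pa\in S$. We show that $F$ is constant. As $\Lambda a=0$ for all $t$, the function $F'=p'a+pa'$ lies in $\ker\Lambda$ at each $t$. By (\ref{S1}) it also lies in $\Lambda\C$. It is therefore constant on $N$ by Lemma \ref{key}(a), and the constant is zero because the spacetime is not exceptional. So $F$ is independent of $t$ and belongs to $\ker\Lambda$.

Take a nonconstant solution of $\tau''=\kappa\tau$. The field $Y_{F,\tau}$ is a Killing vector, so $Y_{F,\tau}(F)=\tau|\nabla F|^2$ lies in $S$ by (\ref{S2}). By (\ref{S1}), $|\nabla F|^2=\Lambda\theta$ for some $\theta\in\C$. The identity (\ref{sym}) for $F$ and $\theta$ now gives
\[
3\psi_F|\nabla F|^2=0 .
\]
If $F$ were not constant, we would have $\psi_F=0$. Then $|\nabla F|^2$ would be a nonzero constant in $\Lambda\C$, which is excluded. Hence $H_1=H_*$, and so $H_k=H_*$ for all $k\ge1$.

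\subsection{Exceptional spacetimes at first order}
Let $f$ be linear. In type III, $H_0=H_*$ by Lemma \ref{hom}. In types I and II we have $t\in S$, so $a=Y(t)\in S$ for every $Y\in H_0$ by (\ref{S2}). Thus $H_1=H_0$.

Let $f$ be nonlinear. In type III, $a$ is constant, and a vector with $a\ne0$ lies in $H_1$ exactly when $p\in S_t$. This is case 6.

In types I and II, let $a=\beta t+w$ and $pa\in S$. Then $(pa)'$ lies in $\ker\Lambda\cap\Lambda\C$ at each $t$, so $p'\nabla w=0$. Hence $w$ is a constant $\alpha$. By Lemma \ref{hom}, the condition $pa\in S$ now reads
\[
(\alpha+\beta t)\,p=\ell_1t+\ell_0
\]
for some constants $\ell_1,\ell_0$, and $Y\notin H_*$ means $\ell_1\ne0$. If $\beta=0$, this says that $f$ is quadratic. If $\beta\neq0$, which requires type II, it says that $f$ is as in case 5 with $t_0=-\alpha/\beta$. For each such $f$ the admissible pairs $(\alpha,\beta)$ form a line. This proves the column $H_1$ of Table \ref{T1} and shows that no other case occurs.

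\subsection{Exceptional spacetimes at higher orders}\label{higher}
Differentiating (\ref{H}) with respect to $t$ gives
\begin{equation}\label{rec}
\Lambda a_j=-(p\,a_{j-1})'.
\end{equation}
We may rescale $\epsilon$, translate $t$, and change $Y_0$ by an element of $H_*$. When $\kappa=0$, the $a_j$ and the elements of $S$ are polynomials in $t$ of degree at most two. They can then be evaluated at $t=0$ even if $0\notin I$.

\emph{Case 1.} Take $p=1$. Modulo $H_*$ we have $Y_0=w\partial_t+t\nabla w$ with $w\in\ker\Lambda$. Since $\nabla w$ and $\nabla\chi$ are parallel, $Y_1=\chi\nabla w-w\nabla\chi$ is a Killing vector of $\gamma$. It has $a_1=0$ and $\sigma(Y_1)=Y_1(u)=-w$. So $Y_0+\epsilon Y_1$ is an exact Killing vector of $g_\epsilon$.

\emph{Case 2.} Take $p=1$ and $a_0=\beta t+w$, and suppose that $Y_1,Y_2$ exist. By (\ref{rec}), $a_1+\beta\chi\in\ker\Lambda$ at each $t$. So $a_1''=\psi_{a_1}=-\beta b_\chi$, and hence $\Lambda a_2'=\beta b_\chi$. The field $\nabla a_2'$ is parallel by Lemma \ref{key}(c). As the spacetime is not of type I, it follows that $\beta=0$.

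Now $\Lambda a_1=0$ and $a_1'=-\Lambda a_2$, so $a_1'$ is constant on $N$ by Lemma \ref{key}(a). At fixed $t$, the field $W_1$ is therefore a homothety of $\gamma$, and $W_1(u)+w$ is constant by (\ref{H}). The parallel field $P=[\nabla w,W_1]$ then satisfies $P(u)=-|\nabla w|^2$. As the spacetime is not of type I, $\nabla w=0$. Thus $Y_0\in H_*$.

\emph{Cases 3 and 4.} Take $p=t$ and $Y_0=\partial_t$, and suppose that $Y_1,Y_2$ exist. Put $\varphi_j=a_j|_{t=0}\in\C$. By (\ref{rec}),
\[
\Lambda\varphi_1=-1,\qquad \Lambda\varphi_2=-\varphi_1 .
\]
The function $ta_1\in S$ has degree at most two in $t$, so $\psi_{\varphi_1}=a_1''=0$. Hence the spacetime has type I$^+$, with $\chi=-\varphi_1$. This settles case 4. The identity (\ref{sym}) for $\varphi_1$ and $\varphi_2$ gives
\[
a_2''=\psi_{\varphi_2}=|\nabla\varphi_1|^2>0 .
\]
So $ta_2$ has degree three and does not lie in $S$. Therefore no choice of $Y_1,Y_2$ can be continued to third order.

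Conversely, in type I$^+$ write $\chi=\Lambda\theta$. By (\ref{Yphi}), the field $\partial_t-\epsilon Y_{\chi,t}+\epsilon^2Y_{\theta,t}$ solves (\ref{H}) for $j\le2$.

\emph{Case 5.} Take $t_0=0$, so that $a_0=t$, $p=q_1+q_2/t$ and $\Lambda a_1=-q_1\neq0$. If $Y_2$ exists, then $pa_1$ is a polynomial in $t$. This forces $a_1|_{t=0}=0$, which contradicts $\Lambda a_1=-q_1$.

\emph{Case 6.} Take $Y_0=\partial_t$. In type III, $\ker\Lambda$ contains only constants, by Lemma \ref{key}(b) and (\ref{psi}). So (\ref{rec}) gives $\nabla a_1=-p'\nabla\chi$. If $Y_2$ exists, then $pa_1\in S$, and taking gradients in (\ref{S1}) shows that $F=pp'$ satisfies $F'''=\kappa F'$. Write $p=p_0+p_+e^{\omega t}+p_-e^{-\omega t}$, with complex constants and $\omega^2=\kappa$. Then $F$ contains the terms $\omega(p_+^2e^{2\omega t}-p_-^2e^{-2\omega t})$. Hence $p_\pm=0$, contrary to $f''\not\equiv0$.

This completes the proof of Theorem \ref{main}(a).

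\subsection{Symmetries with a gauge function}
Let $0\ne Z_0=a_0\partial_t+W_0\in G_1$. We first show that $\nabla a_0=0$. If the spacetime is not exceptional, then $pa_0$ is constant. So $\nabla a_0$ vanishes on an interval of $t$, and hence for all $t$ by (\ref{sigma}). If it is exceptional, then $a_0=\beta t+w$ with $\ip{\nabla w}{\nabla u}=0$, and pairing $2\nabla a_0+a_0\nabla u=0$ with $\nabla w$ gives $\nabla w=0$. In both situations
\[
a_0=\alpha+\beta t,\qquad a_0\nabla u=0,\qquad W_0'=0 .
\]
Next consider the equation $2da_1+a_1du+pW_0^\flat=0$ from (\ref{G}). Take its exterior derivative, and also its wedge product with $du$. Using $dW_0^\flat=W_0^\flat\wedge du$ we get
\[
da_1\wedge du+p\,dW_0^\flat=0,\qquad 2\,da_1\wedge du+p\,dW_0^\flat=0 .
\]
Hence $dW_0^\flat=W_0^\flat\wedge du=0$, and so $W_0=\nabla\varphi$ with $\Hess\varphi=\beta\gamma$.

\emph{Suppose that $u$ is not constant.} Then $a_0=0$ and $W_0$ is parallel. Since $W_0(u)=\sigma(Z_0)$ is constant, $\nabla u=\lambda W_0$ with a constant $\lambda\ne0$. So the spacetime has type I. By (\ref{H}), $Z_1$ is homothetic, and thus $a_1=w\in\ker\Lambda$. Pairing $2\nabla w+w\nabla u+pW_0=0$ with $\nabla w$ shows that $w$ is constant, and then $p=-\lambda w$ is constant. Conversely, if $\nabla u$ is parallel and $p$ is constant, then
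\begin{equation}\label{Zexact}
Z=\nabla u-\epsilon p\,\partial_t,\qquad \tilde c=|\nabla u|^2-\epsilon^2p^2,
\end{equation}
solves (\ref{H}) and (\ref{G}) for all $j$.

\emph{Suppose that $u$ is constant.} Now $G_0$ consists of all fields $(\alpha+\beta t)\partial_t+\nabla\varphi$ with $\Hess\varphi=\beta\gamma$, and the equations are
\begin{equation}\label{ultra}
2a_j'+pa_{j-1}=\text{constant},\qquad 2\nabla a_j=-pW_{j-1},\qquad dW_j^\flat=0 .
\end{equation}
For $j=1$ the first equation gives $\nabla a_1'=0$, and the second then gives $p'W_0=0$. If $W_0=0$, then $\beta=0$, $\alpha\ne0$ and $\nabla a_1=0$. In that event $a_1''=0$, and the first equation gives $p'=0$. So $f$ is linear in either event.

Conversely, let $f$ be linear. The field
\begin{equation}\label{Z1}
Z_1=-\tfrac p2\left[(\varphi+\tfrac12\beta t^2)\partial_t+t\nabla\varphi\right]
\end{equation}
is conformal and solves (\ref{ultra}) for $j=1$. So $G_1=G_0$.

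Suppose that some choice of $Z_1$ admits a $Z_2$. Then (\ref{ultra}) gives $\nabla a_2'=\frac14p^2W_0$. Also $W_2=\nabla\theta$ with $\Hess\theta=a_2'\gamma$, so $\theta\in\C$ and $\nabla a_2'=\kappa W_2$. If $W_0\ne0$, then $\varphi$ is a nonconstant element of $\C$ with constant $\psi_\varphi$. This gives $\kappa=0$ and hence $W_0=0$, a contradiction. Thus $G_2\subseteq\R\partial_t$. Finally, $Z=\partial_t$ with $\tilde c=\epsilon p$ is an exact solution. This proves (b).

For (c), note that each element of $H_3$ and $G_3$ has been given an exact continuation of degree at most two: in the definition of $H_*$, in case 1, in (\ref{Zexact}), or in the last paragraph. The remaining claims follow from (a), (b) and (\ref{split}). Theorem \ref{main} is proved.\hfill$\square$

\subsection{Perturbations which are coordinate changes}\label{gauge}
Suppose that $f\in S$, say $f=\sigma(U)$ up to a constant. Then, up to a constant factor, $g_\epsilon=g+\epsilon\mathcal L_Ug+O(\epsilon^2)$. So to first order $g_\epsilon$ is the pull-back of $g$ by the flow of $U$. Every $\mathbf X_0\in\mathcal N_0$ then survives to first order, as
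\begin{equation}\label{drag}
\mathbf X_0+\epsilon[U,\mathbf X_0].
\end{equation}
Every exceptional spacetime admits such an $f$, and for this $f$ we have $G_0=G_1$. By Theorem \ref{main}(b), an exceptional spacetime with nonconstant $u$ therefore has $G_0=\R\nabla u$ if $\nabla u$ is parallel, and $G_0=0$ otherwise.

\section{Approximate Noether symmetries from the Lagrangian of plane symmetric spacetimes}
Consider (\ref{plane}), with $x$ in an interval and $(y,z)\in\R^2$. Put $d\rho=e^{-\nu/2}dx$ and $R=e^{(\mu-\nu)/2}$. Then $u=\nu$ and $\gamma=d\rho^2+R(\rho)^2(dy^2+dz^2)$.

\begin{theorem}\label{planethm}
Up to a constant factor, a rescaling of $y,z$ and a change $\rho\mapsto\pm\rho+\text{constant}$, the exceptional metrics (\ref{plane}) are
\begin{align}
&\exp\Big(\lambda\int\frac{d\rho}{R}\Big)\Big[\frac{dt^2-d\rho^2}{R^2}-dy^2-dz^2\Big],&& R_{\rho\rho}=\kappa R,\quad \kappa\lambda\ne0,\label{P5}\\
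&\rho^{\lambda-2}\big[dt^2-d\rho^2-\rho^2(dy^2+dz^2)\big],&&\lambda\ne0,\label{P6}\\
&\rho^{\lambda}\big[dt^2-d\rho^2-dy^2-dz^2\big],&&\lambda\ne-2,\label{P8}\\
&e^{\lambda\rho}\big[dt^2-d\rho^2-dy^2-dz^2\big],&&\lambda\ne0.\label{P9}
\end{align}
Their numbers of surviving symmetries are given in Table \ref{T2}. Every other metric (\ref{plane}) has $H_k=H_*$ for all $f$ and all $k\geq1$.
\end{theorem}

\begin{table}[H]
\centering\small
\caption{The numbers $d_1,d_2,d_3$. A single entry means that the three are equal.}\label{T2}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Metric&Type&$d_0$&linear&quadratic&case 5&$q\ln|t-t_0|$&case 6&other $f$\\ \hline
(\ref{P5})&III&5&5&4&4&4&$5,4,4$&4\\ \hline
(\ref{P6}), $\lambda\ne2$&II&6&$6,5,5$&$5,4,4$&$5,4,4$&5&--&4\\ \hline
(\ref{P6}), $\lambda=2$&II&8&$8,6,6$&$5,4,4$&$5,4,4$&5&--&4\\ \hline
(\ref{P8}), $\lambda\ne0$&II&8&$8,5,5$&$5,4,4$&$5,4,4$&5&--&4\\ \hline
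(\ref{P9})&I$^+$&9&9&$6,6,5$&5&5&--&5\\ \hline
(\ref{P8}), $\lambda=0$&II&17&$17,9,9$&$8,7,7$&$8,7,7$&8&--&7\\ \hline
\end{tabular}

\smallskip
The last six columns specify $f$; ``case 5'' and ``case 6'' refer to the factors in Table \ref{T1}.
\end{table}

\begin{proof}
Let $\Lambda\chi=1$. The motions of the $(y,z)$-plane commute with $\Lambda$. By averaging we may assume that $\chi$ is invariant under rotations. Also $\partial_y\chi$ and $\partial_z\chi$ lie in $\ker\Lambda$, so their gradients are parallel.

Suppose that $R$ is not constant. Where $R_\rho\neq0$, the operator $\mathcal R(\partial_y,\partial_z)$ has kernel $\R\partial_\rho$, and $\partial_\rho$ is not parallel. So $\gamma$ has no nonzero parallel field. Thus $\partial_y\chi$ and $\partial_z\chi$ are constants, and they vanish by rotational invariance. A nonconstant function $\chi(\rho)$ is concircular exactly when $\chi_\rho=R/\lambda$ for a constant $\lambda$. The remaining conditions are $R_{\rho\rho}=\kappa R$ and $2R_\rho+R\nu_\rho=\lambda$. These give (\ref{P5}) if $\kappa\ne0$ and (\ref{P6}) if $\kappa=0$.

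Suppose that $R$ is constant, say $R=1$, and put $r^2=\rho^2+y^2+z^2$. Then $\chi=\frac12br^2+c\rho$ up to a constant, and $2b+(b\rho+c)\nu_\rho=1$. This gives (\ref{P9}) if $b=0$, and (\ref{P8}) with $\lambda=b^{-1}-2$ if $b\neq0$.

For the table, let $\mathcal K$ be the space of homothetic vectors with $a=0$. By (\ref{ckv}) these are the Killing vectors $K$ of $\gamma$ for which $K(\nu)$ is constant. The space $\mathcal K$ contains $\partial_y$, $\partial_z$ and $y\partial_z-z\partial_y$. A Killing vector with $K(\rho)=0$ commutes with $\nabla\rho=\partial_\rho$, so it is a combination of these three. By Lemma \ref{hom} and Theorem \ref{main}, each row of the table is determined by the type together with $\mathcal K$, $\ker\Lambda$ and $G_0$. These are computed in the subsections below, using Section \ref{gauge} for $G_0$ when $\nu$ is not constant.
\end{proof}

\subsection{Five Noether symmetries}
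For (\ref{P5}), the scalar curvature of $\gamma$ is $-4\kappa-2(R_\rho/R)^2$. Unless $R$ is a pure exponential, this is a nonconstant analytic function of $\rho$, so every Killing vector has $K(\rho)=0$.

If $R$ is a pure exponential, then $\gamma$ is a constant multiple of the hyperbolic metric $(d\zeta^2+dy^2+dz^2)/\zeta^2$, and $\nu=\tilde\lambda\zeta+2\ln\zeta+\text{constant}$ with $\tilde\lambda\ne0$. The Killing vectors satisfy $K(\zeta)=\zeta(k_0+k_1y+k_2z)$. So $K(\nu)=(\tilde\lambda\zeta+2)(k_0+k_1y+k_2z)$ is constant only if $K(\zeta)=0$.

Thus $\dim\mathcal K=3$ in both situations, while $\ker\Lambda=\R$ and $G_0=0$.

For $f'=p_0+\tau$, with $p_0$ constant and $\tau''=\kappa\tau$, the symmetry corresponding to energy is
\[
\mathbf X=\partial_t-\frac{\epsilon}{\lambda}\Big(\frac{\tau'R_\rho}{\kappa}\,\partial_t+\tau R\,\partial_\rho\Big)+\epsilon p_0s\,\partial_s .
\]
For example, $R=\sin\rho$ and $f=\sin t$ give the oscillating spacetime
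\[
g_\epsilon=e^{\epsilon\sin t}\tan^\lambda\!\Big(\frac\rho2\Big)\Big[\frac{dt^2-d\rho^2}{\sin^2\rho}-dy^2-dz^2\Big],
\]
with the first order integral
\[
\Phi=\frac{2\tan^\lambda(\rho/2)}{\sin^2\rho}\Big[\dot t+\epsilon\,\dot t\sin t-\frac\epsilon\lambda\big(\dot t\sin t\cos\rho-\dot\rho\cos t\sin\rho\big)\Big].
\]

\subsection{Six Noether symmetries}
For (\ref{P6}), the scalar curvature of $\gamma$ is $-2/\rho^2$, so $\dim\mathcal K=3$. There is no nonzero parallel field, so $\ker\Lambda=\R$. Here $\chi=\rho^2/(2\lambda)$, and
\[
D=t\partial_t+\rho\partial_\rho,\qquad U=Y_{\chi,t}=\frac1\lambda\Big[\frac{t^2+\rho^2}2\,\partial_t+t\rho\,\partial_\rho\Big].
\]
If $\lambda\ne2$, then $G_0=0$; this is the second six-symmetry metric of \cite{AF}. If $\lambda=2$, then $\nu$ is constant and $G_0=\operatorname{span}\{\partial_t,D\}$, which gives two more symmetries.

Table \ref{T3} lists the corrected generators. With $U=Y_{\chi,t}$ it applies to every spacetime of type II. The first integrals follow from (\ref{integral}).

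\begin{table}[H]
\centering
\caption{First order generators in type II}\label{T3}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$f$&Generator\\ \hline
$t$&$\mathbf X_0+\epsilon[U,\mathbf X_0]$, for every $\mathbf X_0\in\mathcal N_0$\\ \hline
$t^2/2$&$\partial_t-\epsilon U$\\ \hline
$q_1t+q_2\ln|t|$&$D-\epsilon q_1U+(b_\chi^{-1}+\epsilon q_2)s\partial_s$\\ \hline
\end{tabular}
\end{table}

\subsection{Eight Noether symmetries}
The metric (\ref{P8}) with $\lambda\ne0$ is the eight-symmetry metric of \cite{AF}. A Euclidean Killing vector has $K(\rho)=k_0+k_1y+k_2z$, so $K(\nu)=\lambda K(\rho)/\rho$ is constant only if $K(\rho)=0$. Thus $\dim\mathcal K=3$. Also $\ker\Lambda=\operatorname{span}\{1,y,z\}$ and $G_0=0$. Put
\[
E=\rho\partial_\rho+y\partial_y+z\partial_z,\qquad C=\tfrac12(t^2+r^2)\partial_t+tE .
\]
Table \ref{T3} applies with $D=t\partial_t+E$, $U=C/(\lambda+2)$ and $b_\chi^{-1}=\lambda+2$.

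\subsection{Nine Noether symmetries}\label{nine}
The metric (\ref{P9}) is the nine-symmetry metric of \cite{AF}. Now $K(\rho)$ may be any constant, so $\dim\mathcal K=4$. Also $\ker\Lambda=\operatorname{span}\{1,y,z\}$ and $G_0=\R\partial_\rho$. The type is I$^+$, because
\[
\chi=\frac\rho\lambda=\Lambda\theta\qquad\text{for}\qquad\theta=\frac{(\rho-2/\lambda)^2+y^2+z^2}{2\lambda^2}.
\]
For linear $f$, all nine symmetries continue to exact ones.

For $f=t^2/2$, put $B=\rho\partial_t+t\partial_\rho$. Since $\sigma(B)=\lambda t$ and $\sigma(C)=2t+\lambda t\rho$, the operator
\[
\mathbf X=\partial_t-\frac\epsilon\lambda B+\frac{\epsilon^2}{\lambda^2}\Big(C-\frac2\lambda B\Big)
\]
is a Noether symmetry of order two. Its first integral is
\[
\Phi=2e^{\lambda\rho+\epsilon t^2/2}\Big[\dot t-\Big(\frac\epsilon\lambda+\frac{2\epsilon^2}{\lambda^3}\Big)(\rho\dot t-t\dot\rho)+\frac{\epsilon^2}{\lambda^2}\Big(\frac{t^2+r^2}{2}\,\dot t-tr\dot r\Big)\Big].
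\]
By Section \ref{higher}, $\partial_t$ does not survive to order three. So the order three in Theorem \ref{main}(c) cannot be lowered, even for plane symmetry.

\subsection{Seventeen Noether symmetries}\label{mink}
The metric (\ref{P8}) with $\lambda=0$ is Minkowski spacetime. Here $\dim\mathcal K=6$, $\ker\Lambda=\operatorname{span}\{1,\rho,y,z\}$, and $G_0$ is spanned by $D$ and the four translations. Table \ref{T3} applies with $U=C/2$. In particular, for $f=t^2$ the energy survives as $\partial_t-\epsilon C$. For $f=t$, formula (\ref{Z1}) shows that the Galilean symmetry $s\partial_y$ survives as
\[
s\Big[\partial_y-\frac\epsilon2\,(y\partial_t+t\partial_y)\Big].
\]

\section{Observations}
(i) The list of \cite{AF} is incomplete already at first order. It omits the quadratic, logarithmic, exponential and trigonometric factors, and the special role of the metrics (\ref{P5}). The statements there that Minkowski spacetime and the Galilean symmetries acquire no approximate parts are contradicted by Section \ref{mink}.

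\medskip\noindent
(ii) The energy symmetry $\partial_t$ survives to all orders if and only if $f$ is linear. For nonlinear $f$ it survives to first order only in cases 3, 4 and 6 of Table \ref{T1}, and to second order only in case 3.

\medskip\noindent
(iii) For linear $f$, the perturbations of (\ref{P6}), (\ref{P8}) and (\ref{P9}) are coordinate changes to first order, by Section \ref{gauge}. So the corresponding spacetimes of \cite{AF} are still static at that order. The same holds in case 6 when $f$ has no linear term. In cases 3, 4 and 5 we have $f\notin S$, so the corrected symmetries there do not arise from (\ref{drag}).

\medskip\noindent
(iv) An exceptional Einstein spacetime has constant $u$ and is Ricci flat. In four dimensions it is therefore flat. Indeed, on an Einstein space of dimension at least three, the $g$-Hessian of any factor $\sigma$ is a multiple of $g$. For $\sigma=\sigma(t)$ its mixed components are $-\frac12\sigma'\partial_iu$, so $u$ is constant. Then $\mathrm{Ric}(\partial_t,\partial_t)=0$, and both $g$ and $\gamma$ are Ricci flat.

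\medskip\noindent
(v) A static black hole exterior whose slices $t=\text{constant}$ end on a regular bifurcation surface is never exceptional. To see this, recall that a conformal Killing vector, its covariant derivative and $d\sigma$ together obey a linear differential equation with smooth coefficients along any smooth curve \cite{Geroch}. So if $\sigma=\sigma(t)$, then $g^{-1}(d\sigma,d\sigma)=\sigma'^2e^{-u}$ stays bounded along a curve in a slice which ends on the bifurcation surface. Since $e^u\to0$ there, $\sigma'=0$. Hence $\mathcal N_k\cong\R\partial_s\oplus H_*$ for all $k\ge1$. This extends the first order Schwarzschild computation of \cite{JASA} to all such black holes, in every dimension and at every order.

\medskip\noindent
(vi) The inclusions $KV\subseteq HV\subset NS$, conjectured in \cite{AF} for approximate Killing vectors, homothetic vectors and Noether symmetries, hold at every order. They are given by the map $Y\mapsto Y+cs\partial_s$ of Lemma \ref{red}, and are already implicit in the conditions of \cite{PJ}.

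\end{document}
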